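\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\Hrn}{\HH_{r,n}}
\newcommand{\Hrpn}{\HH_{r,p,n}}
\newcommand{\M}{\mathscr M}
\newcommand{\Part}{\mathscr P}
\newcommand{\Klesh}{\mathscr K}
\newcommand{\mA}{\mathcal A}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cont}{cont}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
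\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\title[Decomposition numbers and necklaces]
  {Decomposition numbers for Hecke algebras of type $G(r,p,n)$
   by counting necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Hu and Mathas proved that, in characteristic zero, the decomposition matrix of
  a Hecke algebra of type $G(r,p,n)$ with $(\eps,q)$-separated parameters is
  determined by decomposition matrices of Ariki--Koike algebras. This paper
  gives a short proof of their theorem. The proof is valid in every
  characteristic and produces one closed formula for all of the decomposition
  numbers.

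  The argument has two parts. The seminormal form identifies the Hecke algebra
  of type $G(r,1,n)$ with a sum of matrix algebras on which the shift
  automorphism acts by rotating tensor factors. The decomposition numbers of the
  fixed point subalgebra then count necklaces of composition factors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The cyclotomic Hecke algebra $\Hrpn$ deforms the group algebra of the complex
reflection group $G(r,p,n)$~\cite{Ariki:Hecke,BM}. It is the fixed point
subalgebra of an automorphism~$\sigma$, of order~$p$, of the Ariki--Koike algebra
$\Hrn$. Ariki~\cite{Ariki:can} computed the decomposition numbers of the
Ariki--Koike algebras in characteristic zero, so one would like to deduce those
of~$\Hrpn$. The obstacle is that modules can split when they are restricted
to~$\Hrpn$, and general Clifford theory does not say how the composition factors
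are shared among the summands.

Let $r=pd$, with $p>1$, and let $n\ge3$. Let $K$ be a field with a primitive
$p$th root of unity~$\eps$. The parameters of $\Hrpn$ are $q\in K^\times$ and
$\bQ=(Q_1,\dots,Q_d)\in(K^\times)^d$. Following Hu and Mathas~\cite{HM}, call
$\bQ$ \textbf{$(\eps,q)$-separated} when
\begin{equation}\label{E:separated}
  \Delta=\prod_{1\le i,j\le d}\ \prod_{-n<k<n}\ \prod_{1\le t<p}
         (Q_i-\eps^tq^kQ_j)
\end{equation}
is invertible. Write $\HH_{d,m}$ for the Hecke algebra of type $G(d,1,m)$ with
parameters $q$ and~$\bQ$. Our purpose is to give a short proof of the next
result.

\begin{THEOREM}\label{main}
  Let $\bQ$ be $(\eps,q)$-separated over the field~$K$. Then the decomposition
  matrices of the algebras $\HH_{d,m}$, for $1\le m\le n$, determine the
  decomposition matrix of~$\Hrpn$.
\end{THEOREM}

For $K$ of characteristic zero this is the main theorem of Hu and
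Mathas~\cite[Theorem~A]{HM}, which extends earlier work of Hu~\cite{Hu} in
type~$D$. Their proof first reduces to the so-called splittable decomposition
numbers, using~\cite{HM:Morita}. It then evaluates certain central elements in
terms of Schur elements, extracts roots of the resulting scalars, and computes
twining characters for a Schur algebra of type $G(r,p,n)$. In positive
characteristic it gives the splittable decomposition numbers modulo the
characteristic. We know of no other proof of their theorem.

None of these steps is needed below. We quote only three standard facts about
Ariki--Koike algebras: the basis theorem, the seminormal form and cellularity
(Lemmas~\ref{L:basis}, \ref{L:seminormal} and~\ref{L:cellular}).

The idea is to find coordinates on $\Hrn$ in which $\sigma$ is a permutation.
Let $G=\Z/p\Z$. A \textbf{colouring} is a sequence $c=(c_1,\dots,c_n)\in G^n$.
Its \textbf{type} is the composition $\bb=(b_t)_{t\in G}$ of~$n$, where
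$b_t=\#\{k\mid c_k=t\}$. Let $C_\bb$ be the set of colourings of type~$\bb$, let
$KC_\bb$ be the vector space with basis $C_\bb$, and put
\begin{equation}\label{E:M}
  \M=\bigoplus_\bb\HH_{d,\bb}\otimes\End(KC_\bb),
  \qquad\text{where}\quad \HH_{d,\bb}=\bigotimes_{t\in G}\HH_{d,b_t}.
\end{equation}
An element $g\in G$ acts on $\M$ by adding $g$ to every colour and moving the
tensor factor in position~$t$ to position $t+g$.

\begin{THEOREM}\label{iso}
  Let $\bQ$ be $(\eps,q)$-separated. Then there is an explicit algebra
  isomorphism $\Hrn\cong\M$ which carries $\Hrpn$ onto the fixed point
  subalgebra~$\M^G$.
\end{THEOREM}

The isomorphism is the usual seminormal formula, with Jucys--Murphy elements in
place of contents. For this reason no braid relation has to be checked by hand.
The seminormal coefficients depend only on \emph{ratios} of contents, so they do
not change when all the colours are shifted. This is why no scalars, and no
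roots of scalars, appear in our argument.

To state the formula behind Theorem~\ref{main}, let $\Part$ be the set of tuples
$\blam=(\lambda_t)_{t\in G}$ of $d$-multipartitions of total size~$n$. The group
$G$ acts on~$\Part$ by rotation. Let $G_\blam$ be the stabiliser of~$\blam$ and
set $p_\blam=|G_\blam|$. Write $S(\alpha)$ and $D(\gamma)$ for the Specht modules
and simple modules of the algebras $\HH_{d,m}$, and set
$d_{\alpha\gamma}=[S(\alpha):D(\gamma)]$, with $d_{\alpha\gamma}=0$ if
$|\alpha|\ne|\gamma|$. Let $\Klesh$ be the set of $\bmu\in\Part$ such that each
$\mu_t$ labels a simple module. In Section~\ref{S:simples} we construct
$\Hrpn$-modules $S^\blam_i$ and $D^\bmu_j$. They label the rows and the columns
of the decomposition matrix as $\blam$ and $\bmu$ run over representatives of the
$G$-orbits in $\Part$ and $\Klesh$, with $1\le i\le p_\blam$ and
$1\le j\le p_\bmu$. Finally, let $\zeta\in\mathbb C$ be a primitive $p$th root of
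unity.

\begin{THEOREM}\label{formula}
  Let $\bQ$ be $(\eps,q)$-separated over the field~$K$, and let $\blam\in\Part$,
  $\bmu\in\Klesh$, $1\le i\le p_\blam$ and $1\le j\le p_\bmu$. Then
  \[
    [S^\blam_i:D^\bmu_j]=\frac1{p_\blam}\sum_{g\in G_\blam\cap G_\bmu}
      \zeta^{(i-j)g}\sum_{\bnu\in G\bmu}\ \prod_{t\in G/\langle g\rangle}
      d_{\lambda_t\nu_t},
  \]
  where $G\bmu$ is the orbit of $\bmu$.
\end{THEOREM}

This is an equality of integers, whatever the characteristic of~$K$. The right
hand side counts necklaces whose beads are composition factors of the modules
$S(\lambda_t)$; see Theorem~\ref{T:necklaces}.

Both halves of the argument have antecedents. If the action of $G$ is forgotten,
Theorem~\ref{iso} is a matrix form of the Morita equivalence of Dipper and
Mathas~\cite{DM}, which is also the starting point of~\cite{HM}. Matrix
decompositions of this kind, built from normalised intertwiners, go back to
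Lusztig's first reduction theorem~\cite[\S8]{Lusztig}. Cyclotomic versions appear
in~\cite{RSVV} and \cite[\S6]{Rostam:YH}. The closest work to Theorem~\ref{iso} is
that of Rostam~\cite{Rostam:Grpn}, who recovered the Dipper--Mathas equivalence
from quiver Hecke algebras of disconnected quivers, and made the
Brundan--Kleshchev isomorphism compatible with~$\sigma$. Separation does not
force the quiver to be disconnected: take $d=1$, $p=2$ and $q$ of order~$2n$.
Passing to fixed points in a matrix decomposition is a method used by Jacon and
Poulain d'Andecy~\cite{JPA} for Yokonuma--Hecke algebras, and by Poulain d'Andecy
and Rostam~\cite{PAR} in affine type~$D$. Verifying integral relations in a
seminormal form is also a familiar device; see, for example,~\cite{HM:seminormal}.
The filtration in Section~\ref{S:necklaces} is the analogue for a cyclic group of
the filtrations of modules for wreath products studied by Chuang and
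Tan~\cite{CT}. The simple $\Hrpn$-modules were classified
in~\cite[Theorem~C]{HM}, and \cite{HMR} treats them without the separation
hypothesis; we reprove what we need. Our contribution is the direct equivariant
proof of Theorem~\ref{iso} and the resulting derivation of
Theorems~\ref{formula} and~\ref{main}.

The paper is arranged as follows. Section~\ref{S:matrix} proves
Theorem~\ref{iso}, over any integral domain. Section~\ref{S:simples} uses it to
construct the modules $S^\blam_i$ and~$D^\bmu_j$. Section~\ref{S:necklaces}
counts their multiplicities and proves Theorems~\ref{formula} and~\ref{main}.

\section*{Index of notation}
{\small\begin{center}
\begin{tabular}{ll@{\qquad}ll}
  $G$ & The group $\Z/p\Z$ of colours
    & $\beta(x,y)$ & $(q-1)y/(y-x)$\\
  $C_\bb$ & Colourings of type $\bb$
    & $V(N)$ & $(\bigotimes_tN_t)\otimes RC_\bb$\\
  $E_{c',c}$, $E_c$ & Matrix units in $\M$
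    & $\theta_g$ & Rotation $V(N)\to V(gN)$\\
  $h^{(t)}$ & $h$ in tensor position $t$
    & $S(\alpha),D(\alpha)$ & Modules for $\HH_{d,m}$\\
  $\rho_k(c)$ & $\#\{l\le k\mid c_l=c_k\}$
    & $\bS(\blam),\bD(\bmu)$ & Modules for $\M$\\
  $x_k(c)$ & $\eps^{c_k}L^{(c_k)}_{\rho_k(c)}$
    & $S^\blam_i,D^\bmu_j$ & Modules for $\Hrpn$
\end{tabular}
\end{center}}

\section{Hecke algebras of type $G(r,1,n)$ as matrix algebras}\label{S:matrix}

This section proves Theorem~\ref{iso}. Since we shall reduce modules from a
valuation ring, we work over an integral domain~$R$. We assume that $\eps\in R$
has multiplicative order~$p$ and that $q,Q_1,\dots,Q_d$ and $\Delta$ are units
of~$R$. Each $1-\eps^t$, for $1\le t<p$, divides~$\Delta$, so
$p=\prod_{t=1}^{p-1}(1-\eps^t)$ is a unit as well.

\subsection{Cyclotomic Hecke algebras}
The \textbf{Ariki--Koike algebra} $\HH_m(q;u_1,\dots,u_s)$, or Hecke algebra of
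type $G(s,1,m)$, has generators $T_0,\dots,T_{m-1}$ and relations
\begin{gather*}
  (T_0-u_1)\cdots(T_0-u_s)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\\
  (T_i-q)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\qquad(i\ge1),\\
  T_iT_j=T_jT_i\qquad(|i-j|>1).
\end{gather*}
For $m=0$ it is~$R$. Its \textbf{Jucys--Murphy elements} are $L_1=T_0$ and
$L_{k+1}=q^{-1}T_kL_kT_k$, for $1\le k<m$.

\begin{Lemma}[{\cite[Lemma~3.3 and Theorem~3.10]{AK}}]\label{L:basis}
  The elements $L_1,\dots,L_m$ commute, and $\HH_m(q;u_1,\dots,u_s)$ is a free
  $R$-module of rank $s^mm!$.
\end{Lemma}

Thus $\HH_{d,m}=\HH_m(q;Q_1,\dots,Q_d)$. Let $\Hrn$ be the Ariki--Koike algebra
with $m=n$ and with the $r$ parameters $\eps^tQ_j$, for $t\in G$ and
$1\le j\le d$. The \textbf{Hecke algebra of type $G(r,p,n)$} is the subalgebra
$\Hrpn$ generated by $T_0^p$, $T_u=T_0^{-1}T_1T_0$ and $T_1,\dots,T_{n-1}$. The
automorphism $\sigma$ of $\Hrn$ multiplies $T_0$ by~$\eps$ and fixes the other
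generators. The following is well known.

\begin{Lemma}\label{L:fixed}
  The algebra $\Hrpn$ is the set of fixed points of $\sigma$ in $\Hrn$, and its
  formation commutes with base change.
\end{Lemma}

\begin{proof}
  The braid relation gives $T_0T_1T_0^{-1}=T_1^{-1}T_uT_1$, so
  $T_0\Hrpn T_0^{-1}\subseteq\Hrpn$. Hence $\Hrn=\sum_{k=0}^{p-1}\Hrpn T_0^k$. As
  $\sigma$ acts on the $k$th summand by $\eps^k$, the idempotent operator
  $\frac1p\sum_{g\in G}\sigma^g$ has image~$\Hrpn$.
\end{proof}

We use left modules. The side makes no difference, because the anti-automorphism
fixing every $T_i$ commutes with~$\sigma$.

\subsection{Seminormal forms and separation}
Let $\s$ be a standard tableau whose shape is an $s$-multipartition of~$m$. If
$k$ lies in row~$a$ and column~$b$ of the $j$th component of~$\s$, its
\textbf{content} is $\cont_\s(k)=q^{b-a}u_j$. Note that $|b-a|<k$. Let $s_i\s$ be
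obtained from $\s$ by exchanging $i$ and $i+1$. For commuting elements $x$
and~$y$, with $y-x$ invertible, put
\[
  \beta(x,y)=\frac{(q-1)y}{y-x},\qquad\text{so that}\quad
  1+\beta(x,y)=\frac{qy-x}{y-x}.
\]
The property of $\beta$ that matters most is
\begin{equation}\label{E:homogeneous}
  \beta(\eps x,\eps y)=\beta(x,y).
\end{equation}

\begin{Lemma}[{\cite[Theorems~3.7 and~3.10]{AK}}]\label{L:seminormal}
  Work over a field of characteristic zero in which $q$ is not a root of unity,
  the $u_j$ are non-zero, and $u_i/u_j\notin q^\Z$ for $i\ne j$. For each
  $s$-multipartition $\alpha$ of~$m$ there is an $\HH_m(q;u_1,\dots,u_s)$-module
  $U(\alpha)$, with a basis $\{v_\s\}$ indexed by the standard $\alpha$-tableaux,
  such that
  \[
    L_kv_\s=\cont_\s(k)v_\s\qquad\text{and}\qquad
    T_iv_\s=\beta_\s(i)v_\s+\bigl(1+\beta_\s(i)\bigr)v_{s_i\s}\quad(i\ge1).
  \]
  Here $\beta_\s(i)=\beta\bigl(\cont_\s(i),\cont_\s(i+1)\bigr)$, and
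  $v_{s_i\s}=0$ if $s_i\s$ is not standard. These modules give an isomorphism
  $\HH_m(q;u_1,\dots,u_s)\cong\bigoplus_\alpha\End U(\alpha)$.
\end{Lemma}

We apply this over a generic ring. Let
$\mA=\Z[\zeta][\dot q^{\pm1},\dot Q_1^{\pm1},\dots,\dot Q_d^{\pm1},\dot\Delta^{-1}]$,
where $\dot q$ and the $\dot Q_j$ are indeterminates and $\dot\Delta$ is
\eqref{E:separated} evaluated at $(\zeta,\dot q,\dot\bQ)$. The ring $\mA$
satisfies our assumptions, and there is a ring homomorphism $\mA\to R$ sending
$(\zeta,\dot q,\dot\bQ)$ to $(\eps,q,\bQ)$. Over the field of fractions $\mF$
of~$\mA$, Lemma~\ref{L:seminormal} applies both to $\Hrn$ and to each
$\HH_{d,m}$.

The next lemma puts separation into the form in which it is used.

\begin{Lemma}\label{L:separate}
  Let $t\ne t'$ be elements of~$G$. Let $k,l\ge1$ and $e\in\{0,1\}$ satisfy
  $k+l+e\le n+1$. Then there is a polynomial $f\in R[X]$ such that
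  \[
    f(\eps^tL_k)=1\text{ in }\HH_{d,m}\qquad\text{and}\qquad
    f(q^e\eps^{t'}L_l)=0\text{ in }\HH_{d,m'},
  \]
  for all $m\ge k$ and $m'\ge l$.
\end{Lemma}

\begin{proof}
  The identity $\prod_{j=1}^d\prod_{|a|<k}(L_k-q^aQ_j)=0$ holds in $\HH_{d,m}$
  over~$\mF$, by Lemma~\ref{L:seminormal}. It therefore holds over~$\mA$, by
  freeness, and so over~$R$. Consequently $\eps^tL_k$ and $q^e\eps^{t'}L_l$ are
  annihilated, respectively, by
  \[
    P=\prod_{j=1}^d\prod_{|a|<k}(X-\eps^tq^aQ_j)\qquad\text{and}\qquad
    P'=\prod_{j=1}^d\prod_{|a'|<l}(X-\eps^{t'}q^{a'+e}Q_j).
  \]
  We have $|a'+e-a|\le k+l+e-2<n$. Since $\Delta$ is a unit, each linear factor
  of~$P$ differs from each linear factor of~$P'$ by a unit. So $P$ and $P'$
  generate the unit ideal of $R[X]$, and we can choose $f\equiv1\pmod P$ with
  $f\equiv0\pmod{P'}$.
\end{proof}

\subsection{The algebra $\M$}
Define $\M$ over $R$ by~\eqref{E:M}. For colourings $c$ and $c'$ of the same
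type, let $E_{c',c}$ be the matrix unit sending $c$ to~$c'$, and put
$E_c=E_{c,c}$. For $h\in\HH_{d,b_t}$ let $h^{(t)}\in\HH_{d,\bb}$ have $h$ in
position~$t$ and $1$ elsewhere.

For $g\in G$ put $gc=(c_1+g,\dots,c_n+g)$. On any family $z=(z_t)_{t\in G}$ let
$g$ act by $(gz)_t=z_{t-g}$. Then $gc$ has type $g\bb$ if $c$ has type~$\bb$. The
action of $G$ on $\M$, by algebra automorphisms, is given by
\[
  g\bigl(h^{(t)}E_{c',c}\bigr)=h^{(t+g)}E_{gc',gc}.
\]

Let $N=(N_t)_{t\in G}$, where $N_t$ is an $\HH_{d,b_t}$-module and
$\sum_tb_t=n$. Then
\[
  V(N)=\Bigl(\bigotimes_{t\in G}N_t\Bigr)\otimes RC_\bb
\]
is an $\M$-module, through the summand of $\M$ indexed by~$\bb$.

For $c\in C_\bb$ and $1\le k\le n$ define
\[
  \rho_k(c)=\#\{l\le k\mid c_l=c_k\}\qquad\text{and}\qquad
  x_k(c)=\eps^{c_k}L_{\rho_k(c)}^{(c_k)}\in\HH_{d,\bb}.
\]
The elements $x_1(c),\dots,x_n(c)$ commute. Let $s_ic$ be obtained from $c$ by
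exchanging $c_i$ and $c_{i+1}$.

\begin{Cor}\label{C:units}
  If $c_i\ne c_{i+1}$ then $x_{i+1}(c)-x_i(c)$ and $qx_{i+1}(c)-x_i(c)$ are units
  of the commutative ring $R[x_i(c),x_{i+1}(c)]$.
\end{Cor}

\begin{proof}
  Let $x=x_i(c)$ and $y=q^ex_{i+1}(c)$, with $e\in\{0,1\}$. The two colours are
  different, so $\rho_i(c)+\rho_{i+1}(c)\le n$. Lemma~\ref{L:separate} gives a
  polynomial with $f(x)-f(y)=1$, and $y-x$ divides $f(x)-f(y)$ in $R[x,y]$.
\end{proof}

We may therefore set $\beta_i(c)=\beta\bigl(x_i(c),x_{i+1}(c)\bigr)$ whenever
$c_i\ne c_{i+1}$.

\subsection{The isomorphism}
Here is the precise form of Theorem~\ref{iso}.

\begin{Theorem}\label{T:iso}
  There is an $R$-algebra isomorphism $\Phi\colon\Hrn\to\M$ which sends $L_k$ and
  $T_i$, for $1\le k\le n$ and $1\le i<n$, to
  \begin{align*}
    L_k'&=\sum_cx_k(c)E_c,\\
    T_i'&=\sum_{c:\,c_i=c_{i+1}}T_{\rho_i(c)}^{(c_i)}E_c
      +\sum_{c:\,c_i\ne c_{i+1}}
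       \Bigl(\beta_i(c)E_c+\bigl(1+\beta_i(c)\bigr)E_{s_ic,c}\Bigr).
  \end{align*}
  Moreover, $\Phi(\Hrpn)=\M^G$.
\end{Theorem}

\begin{proof}
  \emph{Existence.} Put $T_0'=L_1'$. We must show that $T_0',\dots,T_{n-1}'$
  satisfy the defining relations of~$\Hrn$ and that
  $L_{k+1}'=q^{-1}T_k'L_k'T_k'$. These elements are defined over~$\mA$, and $\M$
  is free over~$\mA$, so we may assume that $R=\mF$. By
  Lemma~\ref{L:seminormal}, $\M$ then acts faithfully on the direct sum of the
  modules $\bU(\blam)=V\bigl((U(\lambda_t))_t\bigr)$, for $\blam\in\Part$.

  Regard $\blam$ as an $r$-multipartition, attaching the parameter $\eps^tQ_j$ to
  the $j$th component of~$\lambda_t$. A standard $\blam$-tableau $\s$ determines
  a colouring~$c$, where $c_k=t$ if $k$ lies in~$\lambda_t$. Replacing each entry
  $k$ by $\rho_k(c)$ gives a standard $\lambda_t$-tableau $\s_t$ for each~$t$.
  The tableau $\s$ can be recovered from $c$ and the $\s_t$, and these can be
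  chosen freely, subject to $c$ having type $(|\lambda_t|)_t$. So we can identify
  the vector spaces $U(\blam)$ and $\bU(\blam)$ by
  \[
    v_\s=\Bigl(\bigotimes_tv_{\s_t}\Bigr)\otimes c.
  \]
  If $c_k=t$ then $\cont_\s(k)=\eps^t\cont_{\s_t}(\rho_k(c))$, so $x_k(c)$ acts
  on $v_\s$ by $\cont_\s(k)$. Hence $L_k'v_\s=L_kv_\s$. We also have
  $T_i'v_\s=T_iv_\s$ for $i\ge1$, as the following two cases show.
  \begin{itemize}
    \item Let $c_i=c_{i+1}=t$ and $a=\rho_i(c)$, so that $\rho_{i+1}(c)=a+1$.
      Passing from $\s$ to $s_i\s$ replaces $\s_t$ by $s_a\s_t$ and changes
      nothing else, and $s_i\s$ is standard exactly when $s_a\s_t$ is. Moreover,
      $\beta_\s(i)=\beta_{\s_t}(a)$ by~\eqref{E:homogeneous}.
    \item Let $c_i\ne c_{i+1}$. Then $s_i\s$ is standard, with colouring $s_ic$
      and the same tableaux~$\s_t$. Moreover, $\beta_i(c)$ acts on $v_\s$ by
      $\beta_\s(i)$.
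  \end{itemize}
  By faithfulness, every relation among the $T_i$ and $L_k$ holds among the
  $T_i'$ and~$L_k'$.

  \emph{Bijectivity.} Return to a general $R$ and let $B$ be the image of~$\Phi$.
  Given colourings $c\ne c'$, let $k$ be the first position in which they differ.
  Then $\rho_k(c)+\rho_k(c')\le k+1\le n+1$. By Lemma~\ref{L:separate} there is a
  diagonal matrix $f(L_k')\in B$ with entry $1$ at~$c$ and entry $0$ at~$c'$.
  The product of these matrices, over all $c'\ne c$, is~$E_c$. So $E_c\in B$, and
  hence $x_k(c)E_c\in B$ for all~$k$.

  If $c_i\ne c_{i+1}$ then $(1+\beta_i(c))^{-1}$ exists and is a polynomial in
  $x_i(c)$ and $x_{i+1}(c)$, by Corollary~\ref{C:units}. Therefore
  \[
    E_{s_ic,c}=E_{s_ic}\,T_i'\cdot\bigl(1+\beta_i(c)\bigr)^{-1}E_c\in B.
  \]
  Any two colourings of the same type are joined by such exchanges, so $B$
  contains all of the matrix units. Next, given $\bb$ and $t$ with $b_t>0$,
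  choose $c\in C_\bb$ whose first $b_t$ entries are equal to~$t$. Then
  $T_0'E_c=\eps^tT_0^{(t)}E_c$ and $T_i'E_c=T_i^{(t)}E_c$, for $1\le i<b_t$.
  These elements and the matrix units generate~$\M$, so $\Phi$ is surjective.
  Since $|C_\bb|=n!/\prod_tb_t!$, Lemma~\ref{L:basis} shows that $\M$ is free of
  rank
  \[
    \sum_\bb|C_\bb|^2\,d^n\prod_tb_t!=d^nn!\sum_\bb|C_\bb|=d^np^nn!=r^nn!.
  \]
  This is also the rank of $\Hrn$, so $\Phi$ is an isomorphism.

  \emph{Equivariance.} We have $\rho_k(gc)=\rho_k(c)$, so
  $g(x_k(c))=\eps^{-g}x_k(gc)$. By~\eqref{E:homogeneous},
  $g(\beta_i(c))=\beta_i(gc)$. Hence $g(T_0')=\eps^{-g}T_0'$ and $g(T_i')=T_i'$
  for $i\ge1$. That is, $g\circ\Phi=\Phi\circ\sigma^{-g}$, and
  Lemma~\ref{L:fixed} gives $\Phi(\Hrpn)=\M^G$.
\end{proof}

From now on we identify $\Hrpn$ with $\M^G$.

\section{Specht modules and simple modules}\label{S:simples}

The action of $G$ on $\M$ comes with an evident action on the modules $V(N)$. In
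this section we take its eigenspaces and show that they give all of the simple
$\Hrpn$-modules.

\subsection{Eigenspaces of rotations}
We first recall what we need about $\HH_{d,m}$.

\begin{Lemma}[{\cite[Theorem~3.26]{DJM}, \cite[Theorems~3.4 and~3.8]{GL}}]
  \label{L:cellular}
  For each $d$-multipartition $\alpha$ of $m$ there is a \textbf{Specht module}
  $S(\alpha)$ for $\HH_{d,m}$, which is non-zero, free of finite rank over~$R$
  and compatible with base change. Over a field, each $S(\alpha)$ has a quotient
  $D(\alpha)$ such that the non-zero $D(\alpha)$ are absolutely irreducible and
  list the simple modules without repetition. If $\HH_{d,m}$ is semisimple then
  $D(\alpha)=S(\alpha)$ for all~$\alpha$.
\end{Lemma}

Fix one copy of each of these modules. For $\blam\in\Part$ put
$\bS(\blam)=V\bigl((S(\lambda_t))_t\bigr)$. When $R$ is a field, let
$\Klesh=\{\bmu\in\Part\mid D(\mu_t)\ne0\text{ for all }t\}$, and put
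$\bD(\bmu)=V\bigl((D(\mu_t))_t\bigr)$ for $\bmu\in\Klesh$.

For $g\in G$ define the \textbf{rotation}
\[
  \theta_g\colon V(N)\longrightarrow V(gN);\qquad
  \Bigl(\bigotimes_tv_t\Bigr)\otimes c\longmapsto
  \Bigl(\bigotimes_tv_{t-g}\Bigr)\otimes gc.
\]
Directly from the definitions, $\theta_0$ is the identity and
\begin{equation}\label{E:theta}
  \theta_g\theta_{g'}=\theta_{g+g'}\qquad\text{and}\qquad
  \theta_g(zv)=g(z)\theta_g(v),
\end{equation}
for $z\in\M$ and $v\in V(N)$. In particular, each $\theta_g$ is an isomorphism of
$\Hrpn$-modules, and the stabilisers $G_\blam$ and $G_\bmu$ act on $\bS(\blam)$
and $\bD(\bmu)$, respectively.

A subgroup of $G$ of order $k$ is generated by $p/k$. Its characters are the maps
$g\mapsto\eps^{ig}$, and two integers $i$ give the same character exactly when
they are congruent modulo~$k$.

\begin{Defn}
  For $\blam\in\Part$ and $1\le i\le p_\blam$ let
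  \[
    S^\blam_i=\{v\in\bS(\blam)\mid\theta_gv=\eps^{ig}v\text{ for all }g\in G_\blam\}.
  \]
  When $R$ is a field, define $D^\bmu_j\subseteq\bD(\bmu)$ in the same way, for
  $\bmu\in\Klesh$ and $1\le j\le p_\bmu$.
\end{Defn}

These are $\Hrpn$-modules. The module $S^\blam_i$ is the image of the idempotent
\begin{equation}\label{E:projector}
  \pi_i=\frac1{p_\blam}\sum_{g\in G_\blam}\eps^{-ig}\theta_g,
\end{equation}
so it is a direct summand of $\bS(\blam)$ and is compatible with base change.
Similarly, $\bD(\bmu)=\bigoplus_jD^\bmu_j$. As $G$ is abelian, $\theta_g$
restricts to an isomorphism $D^\bmu_j\cong D^{g\bmu}_j$ for every $g\in G$.

\subsection{The simple modules}
Write $\Part/G$ and $\Klesh/G$ for sets of orbit representatives.

\begin{Prop}\label{P:simples}
  Let $R$ be a field.
  \begin{enumerate}
    \item[(a)] The modules $D^\bmu_j$, for $\bmu\in\Klesh/G$ and
      $1\le j\le p_\bmu$, are absolutely irreducible and list the simple
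      $\Hrpn$-modules without repetition.
    \item[(b)] If $\Hrpn$ is semisimple then so is $\HH_{d,m}$, for all $m\le n$.
      In this case $\Klesh=\Part$ and $S^\blam_i=D^\blam_i$ for all $\blam$
      and~$i$.
  \end{enumerate}
\end{Prop}

\begin{proof}
  By Lemma~\ref{L:cellular} and~\eqref{E:M}, the modules $\bD(\bmu)$ are
  absolutely irreducible and list the simple $\M$-modules without repetition. So
  the map $\M\to\bigoplus_{\bmu\in\Klesh}\End\bD(\bmu)$ is surjective with
  nilpotent kernel. By~\eqref{E:theta} it is $G$-equivariant, where $g$ acts on
  the target as conjugation by~$\theta_g$. As $p$ is invertible, taking fixed
  points gives a surjection
  \[
    \M^G\longrightarrow\bigoplus_{\bmu\in\Klesh/G}\End_{G_\bmu}\bD(\bmu)
       =\bigoplus_{\bmu\in\Klesh/G}\ \bigoplus_{j=1}^{p_\bmu}\End D^\bmu_j,
  \]
  again with nilpotent kernel. This proves (a), provided that $D^\bmu_j\ne0$. To
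  see this, take a non-zero vector $v\otimes c\in\bD(\bmu)$. The colourings $gc$
  are distinct, so $\sum_{g\in G_\bmu}\eps^{-jg}\theta_g(v\otimes c)$ is a
  non-zero element of~$D^\bmu_j$.

  For (b), suppose that $0\ne h\in\rad\HH_{d,m}$. Since $p>1$, there is a
  colouring $c$ with exactly $m$ entries equal to~$0$. Then
  $h^{(0)}E_c\in\rad\M$. Again the $gc$ are distinct, so
  $\sum_{g\in G}g(h^{(0)}E_c)$ is a non-zero element of the nilpotent ideal
  $\M^G\cap\rad\M$ of~$\M^G$. Thus $\Hrpn$ is not semisimple. The last assertion
  follows from Lemma~\ref{L:cellular}.
\end{proof}

\section{Necklaces and decomposition numbers}\label{S:necklaces}

It remains to find the composition factors of $S^\blam_i$ when $R=K$ is a field.
We do this by following the action of $G_\blam$ on the composition factors
of~$\bS(\blam)$, and then deduce Theorems~\ref{formula} and~\ref{main}.

\subsection{Necklaces of composition factors}
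For each $d$-multipartition $\alpha$ fix a composition series
\[
  0=S(\alpha)_0\subset S(\alpha)_1\subset\dots\subset
    S(\alpha)_{\ell(\alpha)}=S(\alpha),
\]
and fix isomorphisms $S(\alpha)_a/S(\alpha)_{a-1}\cong D(\alpha[a])$, where
$\alpha[a]$ is the label of the $a$th factor. Given $\blam\in\Part$, let
\[
  Y=\{(y_t)_{t\in G}\mid1\le y_t\le\ell(\lambda_t)\},
  \qquad\text{and put}\quad
  \bnu(y)=(\lambda_t[y_t])_{t\in G}\in\Klesh\quad\text{for }y\in Y.
\]
The group $G_\blam$ acts on $Y$ by rotation, and we call its orbits
\textbf{necklaces}. Let $G_y\subseteq G_\blam$ be the stabiliser of~$y$. Since
$\bnu(gy)=g\bnu(y)$ for $g\in G_\blam$, we have $G_y\subseteq G_{\bnu(y)}$.

\begin{Theorem}\label{T:necklaces}
  The multiplicity $[S^\blam_i:D^\bmu_j]$ is the number of necklaces $G_\blam y$
  such that $\bnu(y)\in G\bmu$ and $i\equiv j\pmod{|G_y|}$.
\end{Theorem}

\begin{proof}
  Give $\bS(\blam)$ the tensor product filtration. Its $a$th term is the sum of
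  the submodules $V\bigl((S(\lambda_t)_{y_t})_t\bigr)$ with $\sum_ty_t\le a$, and
  this is stable under both $\M$ and~$G_\blam$. Over a field, passing to the
  associated graded space commutes with tensor products and with permutations of
  the factors. So the associated graded module is
  \[
    W=\bigoplus_{y\in Y}W_y,\qquad\text{where }W_y=\bD(\bnu(y)).
  \]
  Equal components of $\blam$ were given the same series and the same
  isomorphisms, so $g\in G_\blam$ acts on $W$ by the rotations
  $\theta_g\colon W_y\to W_{gy}$. The idempotent $\pi_i$ of~\eqref{E:projector}
  preserves the filtration. Hence $S^\blam_i=\pi_i\bS(\blam)$ and $\pi_iW$ have
  the same composition factors as $\Hrpn$-modules.

  The module $\pi_iW$ has one direct summand for each necklace $G_\blam y$. It
  consists of the vectors $w\in\bigoplus_{y'\in G_\blam y}W_{y'}$ whose components
  satisfy $w_{gy}=\eps^{-ig}\theta_gw_y$ for all $g\in G_\blam$. The map
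  $w\mapsto w_y$ is therefore an isomorphism of $\Hrpn$-modules from this summand
  onto
  \[
    \{v\in\bD(\bnu(y))\mid\theta_gv=\eps^{ig}v\text{ for all }g\in G_y\}
    =\bigoplus_{\substack{1\le k\le p_{\bnu(y)}\\k\equiv i\ (\mathrm{mod}\ |G_y|)}}
       D^{\bnu(y)}_k.
  \]
  By Proposition~\ref{P:simples}(a), $D^{\bnu(y)}_k$ is simple, and it is
  isomorphic to $D^\bmu_j$ exactly when $\bnu(y)\in G\bmu$ and $k=j$.
\end{proof}

\subsection{The decomposition matrix}
The two remaining theorems from the introduction now follow quickly.

\begin{proof}[Proof of Theorem~\ref{formula}]
  The necklace through $y$ has $p_\blam/|G_y|$ elements. The sum
  $\sum_{g\in G_y}\zeta^{(i-j)g}$ is $|G_y|$ if $i\equiv j\pmod{|G_y|}$, and is
  zero otherwise. So Theorem~\ref{T:necklaces} gives
  \[
    [S^\blam_i:D^\bmu_j]=\frac1{p_\blam}\sum_{\bnu\in G\bmu}\
       \sum_{y:\,\bnu(y)=\bnu}\ \sum_{g\in G_y}\zeta^{(i-j)g}.
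  \]
  Only elements $g\in G_\blam\cap G_\bmu$ occur here. For such a $g$, the tuples
  $\blam$ and $\bnu$ are constant on the cosets of~$\langle g\rangle$. Choosing
  $y$ with $gy=y$ and $\bnu(y)=\bnu$ amounts to choosing, for one $t$ in each
  coset, a factor of the series for $S(\lambda_t)$ which is isomorphic
  to~$D(\nu_t)$. There are $\prod_{t\in G/\langle g\rangle}d_{\lambda_t\nu_t}$
  ways to do this. Changing the order of summation gives the formula.
\end{proof}

Decomposition matrices are defined with respect to a \textbf{modular system}.
This consists of a discrete valuation ring $\mO$ with residue field~$K$, lifts of
$q$, $\bQ$ and the root of unity~$\eps$ to~$\mO$, and a field $F\supseteq\mO$
over which $\Hrpn$ is semisimple. The \textbf{decomposition matrix} records the
composition multiplicities, over~$K$, of the reductions of $\mO$-lattices in the
simple modules over~$F$. It is independent of the choice of lattices.

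\begin{proof}[Proof of Theorem~\ref{main}]
  Take any modular system. The lift of $\Delta$ is a unit of~$\mO$, because
  $\Delta\ne0$ in~$K$. So Sections~\ref{S:matrix} and~\ref{S:simples} apply over
  each of $F$, $\mO$ and~$K$.

  By Proposition~\ref{P:simples}, the simple $\Hrpn$-modules over $F$ are the
  $S^\blam_i$, for $\blam\in\Part/G$ and $1\le i\le p_\blam$. The corresponding
  modules over $\mO$ are lattices in them, and these reduce to the modules
  $S^\blam_i$ over~$K$. Hence the decomposition matrix of $\Hrpn$ is
  $\bigl([S^\blam_i:D^\bmu_j]\bigr)$, with columns indexed by $\bmu\in\Klesh/G$
  and $1\le j\le p_\bmu$.

  By Proposition~\ref{P:simples}(b), each $\HH_{d,m}$ with $1\le m\le n$ is
  semisimple over~$F$, so its decomposition matrix is $(d_{\alpha\gamma})$ by
  Lemma~\ref{L:cellular}. For $m=0$ we have $d_{\emptyset\emptyset}=1$. The row
  and column labels of these matrices determine $\Part$ and~$\Klesh$, and their
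  entries determine every $[S^\blam_i:D^\bmu_j]$ by Theorem~\ref{formula}.
\end{proof}

\begin{Remark}
  Let $p=2$, $\blam=(\alpha,\alpha)$ and $\bmu=(\gamma,\gamma)$. Then
  Theorem~\ref{formula} reads
  \[
    [S^\blam_i:D^\bmu_j]
      =\tfrac12\bigl(d_{\alpha\gamma}^2+(-1)^{i-j}d_{\alpha\gamma}\bigr).
  \]
  These are the dimensions of the symmetric and exterior squares of a space of
  dimension $d_{\alpha\gamma}$. For $d=1$ this is the case of type~$D$ studied
  in~\cite{Hu}. Our subscripts $i$ and $j$ are fixed by the rotations~$\theta_g$.
  Those of~\cite{Hu,HM} depend on choices of roots of scalars, so the two
  numberings of the summands need not agree.
\end{Remark}

\end{document}
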